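# Fibres of word maps and the girth of random Cayley graphs of symmetric groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the first half of the paper we show that a nontrivial word of length $\ell$ in independent uniform elements of $S_n$ takes any given value with probability at most $(2000\,\ell\log(e\ell)/n)^{n/(32\ell)}$. For $\ell\le n^{1-\varepsilon}$ this is optimal up to the constant in the exponent. In the second half we show that a random Cayley graph of $S_n$ of fixed degree has girth at least $c\sqrt n\,\log n$ with high probability. This improves Eberhard's bound $cn^{1/3}$. It also proves and exceeds the bound of order $\sqrt{n\log n}$ announced by Gamburd, Hoory, Shahshahani, Shalev and Virág.

## Introduction

**0.1.** — Let $\pi=(\pi_1,\dots,\pi_d)$ be a tuple of independent uniform elements of $S_n$, with $d\ge2$ fixed. The *girth* of $\pi$ is the length of the shortest nontrivial reduced word $w$ with $w(\pi)=1$. A counting argument shows that it is always $O(n\log n)$.

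Gamburd, Hoory, Shahshahani, Shalev and Virág [GHSSV] announced a lower bound of order $\sqrt{n\log n}$. Eberhard [E] pointed out a gap in their estimate for $\mathbb P(w(\pi)=1)$ and proved a lower bound of order $n^{1/3}$, which is to our knowledge the best in the literature. Our main result is the following.

**Theorem.** *With probability tending to $1$ as $n\to\infty$, the girth of $\pi$ is at least*
$$\frac{\sqrt n\,\log n}{100\sqrt{\log 2d}}.$$

We do not determine the true order of the girth.

**0.2.** — The proof begins with an estimate for a single word. For a fixed word and a large simple group, Larsen and Shalev [LS] bound the probability of each value by a negative power of the order of the group. The girth problem requires uniformity in the length $\ell$. The uniform estimate of [E], see also [EJ, §2], is
$$\mathbb P(w(\pi)=1)\le\exp(-cn/\ell^2)\qquad(\ell\le c\sqrt n).$$
Theorem (2.1) replaces $n/\ell^2$ by $(n/\ell)\log n$ for $\ell\le n^{1-\varepsilon}$, and remains nontrivial up to $\ell$ of order $n/\log n$.

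**0.3.** — As in [BS], [GHSSV] and [E], we follow the trajectories of points under the successive letters of $w$. The difficulty is that a trajectory can close up by running around small cycles and retracing its steps. It may then use no edge exactly once, so that its closing determines no edge.

We deal with this by passing to a shortest interval of time on which a fixed proportion of the steps use a repeated edge. Such an interval contains many closed subpaths. By minimality, each of them uses at least half of its steps on edges that it does not repeat. A high moment estimate shows that so many closed paths of this kind are very unlikely.

**0.4.** — A union bound then gives girth of order $\sqrt{n\log n}$. No bound valid for all words of a given length can give more, because of the powers of a generator. To go further we separate two cases.

If the closed subpaths lie in repetitive parts of $w$, we take the union bound over these parts only, and there are few of them. Otherwise distinct trajectories overlap little. One can then follow about $(n/\ell)\log n$ of them, instead of $n/\ell$, before running out of unused edges.

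**0.5.** — Section 1 fixes the notation and Section 2 states the theorems. Section 3 contains the moment estimate. It combines a switching argument, in the manner of McKay [Mc], with the counting of ordered families used for upper tails by Erdős and Tetali [ET]. Section 4 proves the estimate for a single word. Section 5 reduces the girth theorem to the two cases above, which are treated in Sections 6 and 7. The last section gives some consequences.

## 1. Words and trajectories: reminders

**1.1.** — Permutations act on the right on $[n]=\{1,\dots,n\}$, and logarithms are natural. The *Schreier graph* of $\pi$ has vertex set $[n]$. It has one edge $(a,s)$ for each $a\in[n]$ and $1\le s\le d$, with *colour* $s$, *tail* $a$ and *head* $a\pi_s$. Loops and multiple edges are allowed. Every edge has two half-edges, and degrees count half-edges.

**1.2.** — Let $w=w_1\cdots w_\ell$ be a reduced word in $X_1^{\pm1},\dots,X_d^{\pm1}$, with $\ell\ge1$. The *trajectory* of $x\in[n]$ is given by $x_0=x$ and $x_t=x_{t-1}w_t(\pi)$. At *position* $t$ it uses the edge
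$$e_t(x)=\begin{cases}(x_{t-1},s)&\text{if }w_t=X_s,\\ (x_t,s)&\text{if }w_t=X_s^{-1}.\end{cases}$$
We shall use two facts repeatedly.

- **(T1)** For each $t$, the map $x\mapsto x_t$ is a bijection of $[n]$, and $x\mapsto e_t(x)$ is a bijection onto the edges of one colour.
- **(T2)** A trajectory never leaves a vertex through the half-edge by which it has just arrived.

**1.3.** — An *interval* is a set of positions $J=(i,j]=\{i+1,\dots,j\}$ with $0\le i<j\le\ell$. We put $w_J=w_{i+1}\cdots w_j$. The *segment* $\xi=(y,J)$ is the path that starts at $y$ and reads $w_J$, with its steps indexed by $J$. Its length is $|\xi|=|J|$. A position $t\in J$ is *single* in $\xi$ if the edge used at $t$ is used at no other position of $J$.

Fix $\gamma\in S_n$. Put $\gamma_J=\gamma$ if $J=(0,\ell]$, and $\gamma_J=1$ otherwise. The segment $(y,J)$ is a *circuit* if $y\,w_J(\pi)=y\gamma_J$. From Section 5 on we take $\gamma=1$, so that circuits are closed paths.

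**1.4.** — We use the Efron–Stein inequality in the following form, cf. [BLM, Theorem 3.1]. Let $Z$ be a function of finitely many independent variables, and let $Z_k$ be any function of the variables other than the $k$-th. Then
$$\operatorname{Var}Z\le\sum_k\mathbb E(Z-Z_k)^2 .$$

## 2. Statements of the theorems

**Theorem 2.1.** — *Let $w$ be a reduced word of length $\ell\ge1$, let $\gamma\in S_n$, and let $1\le k\le n$. The probability that $w(\pi)$ and $\gamma$ agree on at least $k$ points is at most*
$$\left(\frac{2000\,\ell\log(e\ell)}{k}\right)^{k/(32\ell)}.$$

*Remark.* Suppose that $\ell$ divides $n$. Counting the products of $n/\ell$ disjoint $\ell$-cycles gives
$$\mathbb P(\pi_1^\ell=1)\ge\frac1{\ell^{n/\ell}(n/\ell)!}\ge n^{-n/\ell}.$$
So for $k=n$ and $\ell\le n^{1-\varepsilon}$, only the constant in the exponent can be improved.

**Theorem 2.2.** — *Fix $d\ge2$. With probability tending to $1$ as $n\to\infty$, no nontrivial reduced word $w$ of length at most*
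$$L=\frac{\sqrt n\,\log n}{100\sqrt{\log 2d}}$$
*satisfies $w(\pi)=1$.*

**2.3. Scheme of the proof.** — The statements depend on one another as follows.

| Input | Conclusion |
|---|---|
| switching (3.1) | moment estimates (3.3) and (3.4) |
| extraction of circuits (4.1), with (3.4) | Theorem (2.1) |
| few repetitive words (6.1), with (4.1) and (3.4) | poor case (5.3) |
| small overlaps (7.3), with (4.1) and (3.3) | rich case (5.4) |
| (2.1), (5.3) and (5.4) | Theorem (2.2) |

## 3. Study of families of circuits

In this section $w$ and $\gamma$ are fixed.

**Lemma 3.1.** — *Let $E$ be a set of edges that omits at least $2\ell$ edges of each colour, and condition on the heads of the edges of $E$. Let $J$ be an interval and $t\in J$. Consider the points $y$ such that $(y,J)$ is a circuit, $t$ is single in it, and the edge used at $t$ is not in $E$. The expected number of such points is at most $2$.*

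*Proof.* Let $s$ be the colour of $w_t$, let $A=\{a:(a,s)\notin E\}$, and put $h=|A|\ge2\ell$. For $a\in A$, exactly one segment $(y,J)$ uses $(a,s)$ at position $t$. Let $\mathcal C_a$ be the event that this segment is a circuit in which $t$ is single.

On $\mathcal C_a$ the head $a\pi_s$ can be computed from $a$ by the following fixed procedure. Follow the segment from $a$, away from position $t$, to one of its ends. Pass to the other end by applying $\gamma_J^{\pm1}$. Then follow the segment towards position $t$. Since $t$ is single, this procedure does not use the edge $(a,s)$.

For $\pi\in\mathcal C_a$, there are at least $h-\ell$ elements $b\in A$ such that $(b,s)$ is not on the circuit. For such a $b$, let $\pi'$ be obtained by exchanging the heads of $(a,s)$ and $(b,s)$. Then $\pi'$ satisfies the conditioning. The procedure applied to $\pi'$ uses the same edges as before, and returns $a\pi_s=b\pi'_s$. Hence $\pi'$ determines $b$, and then $\pi$.

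It follows that $\mathbb P(\mathcal C_a)\le1/(h-\ell)$. Summing over $a$ gives $h/(h-\ell)\le2$. $\square$

**Definition 3.2.** — Let $0<\kappa\le1$. A circuit $\xi$ is *$\kappa$-fresh for* a set of edges $E$ if

- $E$ omits at least $2\ell$ edges of each colour, and
- at least $\kappa|\xi|$ positions are single in $\xi$ and use an edge outside $E$.

A member $\xi_k$ of a tuple of circuits is *$\kappa$-fresh in the tuple* if it is $\kappa$-fresh for the set of edges of those $\xi_j$ with $j\ne k$ and $|\xi_j|\le|\xi_k|$.

Freshness is preserved when $E$ shrinks, and therefore on passing to a subtuple.

In the next two statements, $\omega$ is a nonnegative function on intervals and $W\ge\sum_J\omega(J)$. A probability measure $\nu$ on circuits is *dominated by $\omega$* if $\nu(y,J)\le\omega(J)/n$ for all $(y,J)$. The measure may depend on $\pi$, but $\omega$ and the numerical parameters may not.

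**Proposition 3.3.** — *Let $M\ge1$ be an integer. Let $\mathcal A$ be the event that there is a probability measure $\nu$ on circuits, dominated by $\omega$, with the following property: if $\xi_1,\dots,\xi_M$ are independent with law $\nu$, then $\xi_1$ is $\kappa$-fresh in $(\xi_1,\dots,\xi_M)$ with probability at least $1/2$. Then*
$$\mathbb P(\mathcal A)\le\left(\frac{96W}{\kappa n}\right)^{M/4}.$$

*Proof.* We may assume that $96W\le\kappa n$. Put $m=\lceil M/4\rceil$. Call a tuple *admissible* if all its members are $\kappa$-fresh in it, and set
$$S(\pi)=\sum_{((y_k,J_k))_{1\le k\le m}\ \text{admissible}}\ \prod_{k=1}^m\frac{\omega(J_k)}n .$$

Suppose that $\mathcal A$ holds. By symmetry, the number of fresh members of $(\xi_1,\dots,\xi_M)$ has mean at least $M/2$. It is therefore at least $m$ with probability at least $1/3$. In that case some subtuple of length $m$ is admissible. There are at most $2^M\le16^m$ subtuples, so domination gives
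$$S(\pi)\ge\tfrac13\,16^{-m}\qquad(\pi\in\mathcal A).$$

We now bound $\mathbb ES$. Fix $J_1,\dots,J_m$, renumbered so that their lengths are nondecreasing. Let $N_k$ be the number of tuples $(y_1,\dots,y_k)$ such that, for each $j\le k$, the segment $(y_j,J_j)$ is a circuit which is $\kappa$-fresh for the edges of the preceding ones. Put $N_0=1$. Every admissible tuple with these intervals is counted by $N_m$.

To compare $\mathbb EN_k$ with $\mathbb EN_{k-1}$, sum over the possible vertex sequences of the first $k-1$ circuits. The event that $\pi$ realises given sequences prescribes exactly the heads of a set $E$ of edges. If $E$ omits fewer than $2\ell$ edges of some colour, there is no extension. Otherwise sum Lemma (3.1) over $t\in J_k$. Each extension is counted at least $\kappa|J_k|$ times, so the conditional expected number of extensions is at most $2/\kappa$.

Thus $\mathbb EN_m\le(2/\kappa)^m$. Summing over the intervals gives $\mathbb ES\le(2W/(\kappa n))^m$. By Markov's inequality,
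$$\mathbb P(\mathcal A)\le3\left(\frac{32W}{\kappa n}\right)^m\le\left(\frac{96W}{\kappa n}\right)^{M/4}.\qquad\square$$

The *load* of $\nu$ on an edge is the expected number of positions at which a circuit of law $\nu$ uses that edge.

**Corollary 3.4.** — *Suppose that $n\ge3\ell$ and $B\ge\ell$. Consider the event that there is a probability measure $\nu$ on circuits such that:*

1. *$\nu$ is dominated by $\omega$;*
2. *in every circuit of its support, at least half of the positions are single;*
3. *its load on every edge is at most $B/n$.*

*This event has probability at most $(384W/n)^{n/(32B)}$.*

*Proof.* We may assume that $384W\le n$. Take $M=\lceil n/(8B)\rceil$. Any $M-1$ circuits use at most $n/8$ edges, so they omit at least $7n/8\ge2\ell$ edges of each colour.

Let $c(\xi_1,\xi_2)$ be the number of positions of $\xi_1$ whose edge lies on $\xi_2$. By (3),
$$\mathbb E\big(c(\xi_1,\xi_2)\mid\xi_2\big)\le|\xi_2|\,B/n .$$
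Consider the proportion of positions of $\xi_1$ whose edge lies on some $\xi_j$ with $j\neq1$ and $|\xi_j|\le|\xi_1|$. It is at most $\sum_{j\ne1}c(\xi_1,\xi_j)/|\xi_j|$, so its mean is at most $(M-1)B/n\le1/8$.

With probability at least $1/2$ this proportion is at most $1/4$, and then $\xi_1$ is $\frac14$-fresh by (2). Apply (3.3) with $\kappa=1/4$. $\square$

## 4. Extraction of circuits and proof of (2.1)

For $0<\theta\le1/2$, put
$$\omega_\theta(J)=\frac2{\theta|J|}+\mathbf 1_{J=(0,\ell]}.$$
There are at most $\ell$ intervals of each length, so
$$\sum_J\omega_\theta(J)\le\frac{5\,\ell\log(e\ell)}{2\theta}.\tag{1}$$

**Lemma 4.1.** — *Suppose that $x\,w(\pi)=x\gamma$. There is a probability measure $\lambda_x$ on intervals, with $\lambda_x(J)\le\omega_\theta(J)$ for all $J$, which has the following property. For each $J=(i,j]$ in its support, $(x_i,J)$ is a circuit with at most $\theta|J|$ positions that are not single.*

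*Proof.* Call $J=(i,j]$ *clean* if at most $\theta|J|$ positions are not single in $(x_i,J)$. If $(0,\ell]$ is clean, take the point mass at $(0,\ell]$.

Otherwise let $I$ be the leftmost among the shortest intervals that are not clean. An edge used $r\ge2$ times in $I$ has $r-1\ge r/2$ uses that are followed by a later one. Hence there are more than $\theta|I|/2$ positions $t\in I$ whose edge is used again later in $I$. For each of them let $t'$ be the next use.

- If $w_{t'}=w_t$, then $x_t=x_{t'}$. Put $J_t=(t,t']$.
- If $w_{t'}=w_t^{-1}$, then $x_t=x_{t'-1}$, and $t'\ge t+2$ because $w$ is reduced. Put $J_t=(t,t'-1]$.

In both cases $J_t$ is a proper subinterval of $I$. It is therefore clean, and $(x_t,J_t)$ is a circuit. The $J_t$ are distinct, so the uniform measure on them gives each a mass at most $2/(\theta|I|)\le2/(\theta|J_t|)$. $\square$

*Proof of Theorem (2.1).* We may assume that $k>2000\,\ell$, so that $n\ge3\ell$. Take $\theta=1/2$.

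Suppose that $w(\pi)$ and $\gamma$ agree on at least $k$ points. Choose $x$ uniformly among them, then $J=(i,j]$ with law $\lambda_x$, and let $\nu$ be the law of $(x_i,J)$.

By (T1), $\nu$ is dominated by $(n/k)\omega_\theta$. Again by (T1), a given edge is used at a given position by at most one trajectory, so the load of $\nu$ is at most $\ell/k$. By (1), Corollary (3.4) applies with
$$W=\frac{5n\ell\log(e\ell)}k,\qquad B=\frac{n\ell}k .$$
This gives the stated bound. $\square$

## 5. Proof of (2.2) under (5.3) and (5.4)

From now on $\gamma=1$, the integer $d$ is fixed, and $n$ is large in terms of $d$. Except in the proof at the end of this section, $w$ is a reduced word with
$$n^{1/2}\le\ell\le n^{0.51}.\tag{2}$$
We use the parameters
$$\theta=n^{-0.05},\qquad\sigma=\lceil n^{0.05}\rceil,\qquad\rho=n^{0.45},\qquad R=\lceil n^{0.47}\rceil .$$

**Definition 5.1.** — A position $t\le\ell-\sigma+1$ is *rare* if the factor $w_t\cdots w_{t+\sigma-1}$ has at most $\rho$ occurrences in $w$ and $w^{-1}$ together. Otherwise the position and the factor are *frequent*. An interval is *rich* if it contains at least $R$ rare positions, and *poor* otherwise.

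**5.2.** — Suppose that $w(\pi)=1$. Choose $x$ uniformly in $[n]$, then $J=(i,j]$ with the law $\lambda_x$ constructed in (4.1). Let $\mu$ be the law of the circuit $(x_i,J)$. We call $x$ the *origin* of this circuit; by (T1) it is determined by the circuit. The measure $\mu$ is dominated by $\omega_\theta$.

Let $\mathcal P_w$ be the event that $w(\pi)=1$ and $\mu(J\text{ is poor})\ge1/2$. Let $\mathcal R_w$ be the event that $w(\pi)=1$ and $\mu(J\text{ is rich})\ge1/2$.

**Proposition 5.3.** — *The probability that $\mathcal P_w$ holds for some word $w$ satisfying (2) tends to $0$.*

**Proposition 5.4.** — *For every word $w$ satisfying (2),*
$$\mathbb P(\mathcal R_w)\le2\exp\left(-\frac{n\log^2n}{4800\,\ell}\right).$$

*Proof of Theorem (2.2).* There are at most $2(2d)^m$ nontrivial reduced words of length at most $m$.

By (2.1) with $k=n$, a word of length less than $\sqrt n$ is a relation with probability at most $\exp(-\sqrt n\log n/80)$. These words therefore contribute $o(1)$.

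Words with $\sqrt n\le\ell\le L$ satisfy (2). If such a word is a relation, then $\mathcal P_w$ or $\mathcal R_w$ holds. The events $\mathcal P_w$ contribute $o(1)$ by (5.3). By (5.4), the events $\mathcal R_w$ contribute at most
$$4\exp\left(L\log 2d-\frac{n\log^2n}{4800\,L}\right).$$
This tends to $0$, since $n\log^2n=10^4L^2\log2d$. $\square$

## 6. The poor case: proof of (5.3)

Cut $(0,\ell]$ into consecutive blocks $B_1,\dots,B_K$, cutting after every $R$-th rare position. Each block contains at most $R$ rare positions, and each except possibly the last contains exactly $R$. Thus
$$K\le\ell/R+1\le2n^{0.04}.$$
The *windows* of $w$ are the intervals $V_k=B_k\cup B_{k+1}$, where $B_{K+1}=\emptyset$. Their total length is at most $2\ell$. A poor interval meets at most two blocks, so it lies in a window.

**Lemma 6.1.** — *As $w$ ranges over all words satisfying (2) and $V$ over the windows of $w$, there are at most $n^{6R}$ different words $w_V$.*

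*Proof.* The word $w$ has at most $2\ell/\rho\le2n^{0.06}$ frequent factors. List them. The list has at most $R$ letters in total.

Now read $V$ from the left. At a frequent position whose factor lies inside $V$, record the number of that factor in the list and advance by $\sigma$. At any other position, record the letter and advance by $1$.

A window contains at most $2R$ rare positions, so there are at most $\ell/\sigma+2R+\sigma\le4R$ records. Each letter and each record has fewer than $n$ possible values. The list and the records determine $w_V$, and the bound follows. $\square$

*Proof of Proposition (5.3).* Suppose that $\mathcal P_w$ holds. We have
$$\sum_k\mu(J\subset V_k)\ge\frac12,\qquad\sum_k\left(\frac{|V_k|}\ell+\frac1K\right)\le3 .$$
So some window $V$ satisfies
$$\alpha:=\mu(J\subset V)\ge\frac16\left(\frac{|V|}\ell+\frac1K\right).$$

Let $\nu$ be $\mu$ conditioned on $J\subset V$, regarded as a measure on the circuits of the word $u=w_V$. It has the following properties.

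1. Since $1/\alpha\le6K$, it is dominated by $12n^{0.04}\omega_\theta$, where $\omega_\theta$ is now the function attached to $u$. By (1), the total weight is at most $n^{0.61}$.
2. At least half of the positions of each of its circuits are single.
3. By (T1), its load is at most $|V|/(\alpha n)\le6\ell/n\le6n^{0.51}/n$.

The existence of a measure with these properties is an event that depends on $u$ but not on $w$. By (3.4), applied to $u$ with $B=6n^{0.51}$, its probability is at most
$$(384\,n^{-0.39})^{n^{0.49}/192}\le\exp(-n^{0.49}).$$
By (6.1) there are only $\exp(O(n^{0.47}\log n))$ possible words $u$, and the union bound finishes the proof. $\square$

## 7. The rich case: proof of (5.4)

Fix a word $w$ satisfying (2).

### Collisions

For an ordered pair $(x,x')$, follow the trajectory of $x$ and then that of $x'$. One of these $2\ell$ steps is a *collision* if it uses an edge not yet used by the pair and ends at a vertex already visited by the pair.

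**Lemma 7.1.** — *With probability at least $1-\exp(-n^{0.55})$, there is a set $U\subset[n]$ with $|U|\le n^{0.82}$ such that every pair has fewer than $r=\lceil n^{1/4}\rceil$ collisions ending outside $U$.*

*Proof.* Put $m=\lceil n^{0.3}\rceil$, so that $m(2\ell+2)\le n^{0.82}$. If there is no such $U$, we can choose $m$ pairs in succession, each having at least $r$ collisions that end outside the set of vertices visited by the preceding pairs.

Fix a sequence of $m$ pairs, and reveal $\pi$ step by step along their trajectories. A collision of the kind just described uses an edge that has not yet been revealed. The endpoint of a step along such an edge is uniform among at least $n-2\ell m\ge n/2$ vertices, of which at most $4\ell$ have been visited by the current pair. So, conditionally on the past, each step is such a collision with probability at most $8\ell/n$.

The probability of failure is therefore at most
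$$n^{2m}\left(\binom{2\ell}r\Big(\frac{8\ell}n\Big)^r\right)^m\le n^{2m}\left(\frac{16e\ell^2}{rn}\right)^{rm}\le e^{-rm}\le\exp(-n^{0.55}).\qquad\square$$

**7.2.** — Now fix $\pi$ such that $w(\pi)=1$ and such that a set $U$ as in (7.1) exists. Call $x$ *regular* if $x_t\in U$ for at most $n^{0.34}$ positions $t$. By (T1), the number of points that are not regular is at most $\ell|U|/n^{0.34}\le n^{0.99}$. A pair of regular points has at most $3n^{0.34}$ collisions.

### Overlaps of trajectories

**Lemma 7.3.** — *Let $x$ be regular. Let $T$ be a set of at least $R/2$ rare positions such that the edges $e_t(x)$, $t\in T$, are distinct. Let $I(x')$ be the number of these edges that lie on the trajectory of $x'$. Then*
$$\sum_{x'\ \mathrm{regular}}I(x')^2\le2\,|T|^2\,\ell\,n^{-0.05}.$$

*Proof.* Let $x'$ be regular, and let $H$ be the graph formed by the trajectories of $x$ and $x'$. The first use of an edge of $H$ either reaches a new vertex or is a collision. Hence
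$$\sum_{v\in H}(\deg_Hv-2)\le6n^{0.34}.$$
Both trajectories are closed, so by (T2) only $x$ and $x'$ can have degree $1$. *Mark* the vertex $x'$ and all vertices whose degree is not $2$. We have $\deg v\le3(\deg v-2)$ whenever $\deg v\ge3$, so at most $20n^{0.34}$ half-edges of $H$ lie at marked vertices.

Write $I(x')=I_1(x')+I_2(x')$. Among the positions counted by $I(x')$, the term $I_1$ counts those $t$ for which one of $x_t,\dots,x_{t+\sigma-2}$ is marked, and $I_2$ counts the others.

Suppose that $t$ is counted by $I_1$, and let $x_{t+s}$ be the first marked vertex in this list. The earlier ones have degree $2$. So $e_t(x)$ is determined by $s$ and by the half-edge through which the trajectory arrives at $x_{t+s}$. Since the edges $e_t(x)$ are distinct,
$$I_1(x')\le20\,\sigma n^{0.34}\le n^{0.4}.$$

Suppose that $t$ is counted by $I_2$. The vertices $x_t,\dots,x_{t+\sigma-2}$ have degree $2$ and are not the endpoint $x'$. By (T2), the trajectory of $x'$ runs through $e_t(x),\dots,e_{t+\sigma-1}(x)$ consecutively, in this order or in the reverse order. This gives an occurrence of $w_t\cdots w_{t+\sigma-1}$ in $w$ or in $w^{-1}$. By (T1), the position $t$ and this occurrence determine $x'$. Since $t$ is rare,
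$$\sum_{x'\ \mathrm{regular}}I_2(x')\le\rho\,|T| .$$

Finally $I(x')\le|T|$, and $\sum_{x'}I(x')\le\ell|T|$ by (T1). Writing $I^2=II_1+II_2$, we get
$$\sum_{x'\ \mathrm{regular}}I(x')^2\le n^{0.4}\ell\,|T|+\rho\,|T|^2\le|T|^2\big(2\ell n^{-0.07}+n^{0.45}\big).$$
The lemma follows because $\ell\ge n^{1/2}$. $\square$

### End of the proof

Suppose that $\mathcal R_w$ holds and that a set $U$ as in (7.1) exists. Let $\nu$ be $\mu$ conditioned on the interval being rich and the origin being regular. By (7.2), this condition has $\mu$-probability at least $1/3$. So $\nu$ is dominated by $3\omega_\theta$, whose total weight is at most $W=n^{0.57}$ by (1). Moreover each origin has $\nu$-probability at most $3/n$.

We check the hypothesis of (3.3) with
$$M=\left\lceil\frac{n\log n}{400\,\ell}\right\rceil,\qquad\kappa=n^{-0.06}.$$

Fix $\xi_1$ in the support of $\nu$, with origin $x$. Let $T$ be the set of rare positions that are single in $\xi_1$. Then $|T|\ge R-\theta\ell\ge R/2$, and the edges $e_t(x)$, $t\in T$, are distinct.

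Draw $\xi_2,\dots,\xi_M$ independently with law $\nu$, and let $E$ be the set of edges on the full trajectories of their origins. Each edge lies on at most $\ell$ trajectories, so it is outside $E$ with probability at least
$$(1-3\ell/n)^{M-1}\ge\exp\big(-4\ell(M-1)/n\big)\ge n^{-0.01}.$$

Let $Z$ be the number of $t\in T$ with $e_t(x)\notin E$. Then $\mathbb EZ\ge|T|\,n^{-0.01}$. Omitting one sample, of origin $x'$, changes $Z$ by at most $I(x')$. By (1.4) and (7.3),
$$\operatorname{Var}Z\le M\cdot\frac3n\cdot2|T|^2\ell\,n^{-0.05}\le|T|^2n^{-0.05}\log n .$$
By Chebyshev's inequality, with probability $1-o(1)$ we have
$$Z\ge\tfrac12|T|\,n^{-0.01}\ge\tfrac14n^{0.46}\ge\kappa\ell .$$

In the same way, the number of edges of a given colour outside $E$ has mean at least $n^{0.99}$ and variance at most $M\ell^2\le n^{1.52}$. With probability $1-o(1)$ it is at least $2\ell$ for each of the $d$ colours.

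These estimates are uniform in $\xi_1$. So with probability at least $1/2$ the circuit $\xi_1$ is $\kappa$-fresh for $E$, and hence $\kappa$-fresh in the tuple. Thus $\pi$ belongs to the event $\mathcal A$ of (3.3).

Since $96W/(\kappa n)\le n^{-1/3}$, Proposition (3.3) and Lemma (7.1) give
$$\mathbb P(\mathcal R_w)\le n^{-M/12}+\exp(-n^{0.55})\le2\exp\left(-\frac{n\log^2n}{4800\,\ell}\right).$$
This proves (5.4) and completes the proof of Theorem (2.2). $\square$

## 8. Complements and applications

**Corollary 8.1.** — *For all $n$ and every reduced word $w$ of length $\ell\ge1$, the expected number of fixed points of $w(\pi)$ is $O(\ell\log(e\ell))$, with an absolute constant. In particular, if $n\ge2$ and $\mathbb P(w(\pi)=1)\ge1/2$, then $\ell\ge cn/\log n$ for an absolute constant $c>0$.*

*Proof.* For $k\ge2000e\,\ell\log(e\ell)$, Theorem (2.1) bounds the probability of having at least $k$ fixed points by $e^{-k/(32\ell)}$. Summing over $k$ gives the first assertion. Under the hypothesis of the second, the expectation is at least $n/2$. $\square$

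**Corollary 8.2.** — *There is an absolute constant $c>0$ such that, for all large $n$, both $S_n$ and $A_n$ have connected $4$-regular Cayley graphs of girth at least $c\sqrt n\,\log n$.*

*Proof.* By Dixon's theorem [D], two uniform elements of $S_n$ generate $S_n$ with probability tending to $3/4$, and $A_n$ with probability tending to $1/4$. Combine this with (2.2). $\square$

*Remark.* For comparison, let a free subgroup of $\mathrm{SL}_2(\mathbb Z)$ act on the union of the projective lines over $\mathbb F_p$ for $p\le P$. The degree $n$ has order $P^2/\log P$, and Margulis's argument [Ma] gives a lower bound for the girth of order $P$, that is, of order $\sqrt{n\log n}$.
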